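\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
{\large\bf A Direct Proof of Concentration on Spheres\\[1mm]
for Semilinear Elliptic Equations in an Annulus}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pacella and Srikanth reduced symmetric semilinear problems in an annulus of $\R^{2m}$ to problems in an annulus of $\R^{m+1}$. They deduced the existence of positive and sign changing solutions which concentrate on $(m-1)$-dimensional spheres and whose Morse indices diverge. We give a short self-contained proof of these three results. Concentration follows from the H\"older and Sobolev inequalities and one test function, with no blow-up analysis, limit equation or symmetry theorem for solutions. The Morse index estimate holds for every nontrivial symmetric solution and comes with a rate.
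\end{abstract}

\noindent{\bf 2020 AMS Classification:} 35J61, 35B25, 35B40

\section{Introduction}

Let $m\ge2$, $0<a<b$, and let $f$ be locally Lipschitz. This paper concerns the problem
\begin{equation}\label{PA}
\begin{cases}
-\Delta u=f(u)&\text{in } A=\{x\in\R^{2m}: a<|x|<b\},\\
u=0\ \text{ or }\ \pa u/\pa\nu=0&\text{on }\pa A,
\end{cases}
\end{equation}
and its counterpart in dimension $N=m+1$, with the same kind of boundary condition:
\begin{equation}\label{PD}
\begin{cases}
-\Delta v=\dfrac{f(v)}{2|z|}&\text{in } D=\{z\in\R^{N}: a^2/2<|z|<b^2/2\},\\[2mm]
v=0\ \text{ or }\ \pa v/\pa\nu=0&\text{on }\pa D.
\end{cases}
\end{equation}
Write $x=(y_1,y_2)\in\R^m\times\R^m$ and $z=(z',z_N)\in\R^m\times\R$. For a fixed $\alpha\in(0,1)$ put
\begin{align*}
X&=\{u\in C^{2,\alpha}(\overline A): u\text{ depends only on }|y_1|\text{ and }|y_2|\},\\
Y&=\{v\in C^{2,\alpha}(\overline D): v\text{ depends only on }|z'|\text{ and }z_N\}.
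\end{align*}
Thus the axis of symmetry in $D$ is normalized to be the $z_N$-axis. The three theorems below are those of Pacella and Srikanth \cite{PS}, the last two in a more quantitative form.

\begin{theorem}\label{T1}
The solutions of \eqref{PA} in $X$ are in bijection with the solutions of \eqref{PD} in $Y$.
\end{theorem}

The other two theorems deal with the Dirichlet problem
\begin{equation}\label{Pl}
-\Delta u+\la u=|u|^{p-1}u\ \text{ in }A,\qquad u=0\ \text{ on }\pa A,
\end{equation}
where $p>1$ and $\la\to+\infty$. The inner boundary of $A$ contains the $(m-1)$-dimensional spheres
\[
\Ga^+=\{(y_1,0):|y_1|=a\},\qquad \Ga^-=\{(0,y_2):|y_2|=a\}.
\]
We say that continuous functions $g_\la\ge0$ on $\overline A$ \emph{concentrate} on a sphere $\Ga$ if:
\begin{itemize}
\item[(a)] $\la^{1/(p-1)}\le\max g_\la\le C\la^{1/(p-1)}$ for large $\la$;
\item[(b)] for each compact $K\subset\overline A\setminus\Ga$ there is $c>0$ such that $g_\la\le e^{-c\sqrt\la}$ on $K$ for large $\la$;
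\item[(c)] the measures $g_\la^{p+1}dx/\int_Ag_\la^{p+1}$ converge weakly to the uniform probability measure on $\Ga$.
\end{itemize}

\begin{theorem}\label{T2}
Let $1<p<\frac{m+3}{m-1}$. For every $\la>0$, problem \eqref{Pl} has a positive solution $u_\la\in X$ and a sign changing solution $\tilde u_\la\in X$ such that, as $\la\to+\infty$, the functions $u_\la$ and $\tilde u_\la^+$ concentrate on $\Ga^+$ and $\tilde u_\la^-$ concentrates on $\Ga^-$. Moreover $u_\la\to0$ in $C^1_{loc}(\overline A\setminus\Ga^+)$ and $\tilde u_\la\to0$ in $C^1_{loc}(\overline A\setminus(\Ga^+\cup\Ga^-))$.
\end{theorem}

Here $u^\pm=\max\{\pm u,0\}$. The proof in \cite{PS} starts from the least energy positive and nodal solutions in $D$, and obtains their axial symmetry from \cite{PW,BWW}. It then follows Ruf and Srikanth \cite{RS}, who had treated positive solutions for $m=2$, in adapting the spike analysis of \cite{NW,DF,NoW}. This involves rescaling, straightening the boundary, a nonexistence theorem in the half-space \cite{EL}, and comparison with the ground state in $\R^N$. The later papers \cite{MS,LWZ,ZZZ}, which extend the result in several directions, also rely on blow-up and limit profiles.

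Our proof of Theorem \ref{T2} needs none of this. We minimize a Sobolev quotient among axially symmetric functions, either in $D$ or in its upper half, and we view the minimizer $w$ as a zero mode of the linear operator $-\Delta+(\la-w^{p-1})/(2|z|)$. By H\"older's inequality this operator is coercive near every point of $\overline D$ but one. Off the inner boundary the reason is that the local Sobolev constant is too large. On the inner boundary, away from the north pole, the reason is that a small ball carries at most half of the mass of $w$. A zero mode is exponentially small wherever the operator is coercive, and the theorem follows.

The sign changing solution is obtained by odd reflection, so both families are handled at once. We do not claim that it coincides with the least energy nodal solution used in \cite{PS}.

The step from coercivity to decay is Agmon's method \cite{A}, and the local Sobolev constant is a form of the ground energy function of \cite{WZ}. The closest arguments we know are those of Fournais and Raymond \cite{FR} and of Fournais, Le Treust, Raymond and Van Schaftingen \cite{FLRV}, for magnetic Sobolev constants. They first localize the minimizers in a Lebesgue norm, by semiclassical partitions of unity, and then apply Agmon estimates. The observation made here is that no preliminary localization is needed, because an upper bound for the energy already gives the coercivity.

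Finally, let $\ind(u)$ denote the Morse index of a solution of \eqref{Pl}, that is, the number of negative eigenvalues of $-\Delta+\la-p|u|^{p-1}$ in $H^1_0(A)$.

\begin{theorem}\label{T3}
Let $p>1$. There are $c,\la_0>0$, depending only on $m,p,a$, such that for $\la\ge\la_0$ every nontrivial solution $u\in X$ of \eqref{Pl} satisfies $\ind(u)\ge c\la^{(m-1)/2}$. In particular, the Morse indices of the solutions of Theorem \ref{T2}, and of those constructed in \cite{PS}, tend to infinity.
\end{theorem}

The test functions are a variant of those in \cite{PS}. We use the solution itself in place of the first eigenfunction of the linearized operator, as is done for radial solutions in \cite[Lemma 2.2]{MS}. The computation then involves no second derivatives.

Section 2 lists the textbook facts we use. Section 3 contains the proof of Theorem \ref{T1}. The change of variables is that of \cite{PS}, whose computation is already short; writing it in complex form avoids the polar Laplacians and settles the regularity on the axis. The main simplification is in Section 4, where concentration in $D$ is proved. In Section 5 we prove Theorems \ref{T2} and \ref{T3}, and we add a complement on the shape of the peak which the three theorems do not use.

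\section{Symmetric solutions of semilinear elliptic equations}

We call a function \emph{invariant} if it depends only on $(|y_1|,|y_2|)$, in $\R^{2m}$, or only on $(|z'|,z_N)$, in $\R^N$. The corresponding groups are $O(m)\times O(m)$ and $O(m)$.

\begin{remark}[Averaging]\label{avg}
If $u$, $g$ and the domain are invariant, then $\int(\na u\cdot\na\phi-g\phi)$ does not change when $\phi$ is replaced by its average over the group. So $-\Delta u=g$ holds weakly as soon as it holds against invariant test functions.
\end{remark}

\begin{remark}[Regularity]\label{reg}
In an annulus, a weak solution of $-\Delta u=g$ with $g$ Lipschitz, under the homogeneous Dirichlet or Neumann condition, is a classical solution of class $C^{2,\alpha}$ up to the boundary \cite[Theorems 6.14 and 6.31]{GT}. The same is true of $H^1_0$ solutions of \eqref{PD} when $|f(s)|\le C(1+|s|^p)$ with $p<\frac{N+2}{N-2}$, by the usual bootstrap \cite[Appendix B]{St}.
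\end{remark}

\begin{remark}[The Sobolev constant]\label{sob}
For $2<q<\frac{2N}{N-2}$ let
\[
S=\inf_{0\ne\phi\in C_c^\infty(\R^N)}\frac{\int(|\na\phi|^2+\phi^2)}{\|\phi\|_{L^q}^2}>0,
\qquad \gamma=1-\frac N2+\frac Nq>0.
\]
By scaling,
\begin{equation}\label{S}
\int(|\na\phi|^2+\mu\phi^2)\ge S\mu^\gamma\|\phi\|_{L^q}^2\qquad(\mu>0,\ \phi\in H^1(\R^N)).
\end{equation}
Symmetric decreasing rearrangement preserves Lebesgue norms and does not increase the Dirichlet integral \cite[Section 3.3 and Lemma 7.17]{LL}. Hence $S$ is also the infimum over radial $H^1$ functions with compact support. We do not need to know that it is attained.
\end{remark}

We shall also use the pointwise identity
\begin{equation}\label{id}
|\na(hu)|^2=\na u\cdot\na(h^2u)+u^2|\na h|^2 .
\end{equation}

\section{The reduction and the proof of Theorem \ref{T1}}

Put $V(z)=1/(2|z|)$, so that $b^{-2}\le V\le a^{-2}$ in $D$. Invariant functions on $A$ are functions of the complex variable $\omega=|y_1|+i|y_2|$, which ranges over a quarter of a plane annulus. Invariant functions on $D$ are functions of $z_N+i|z'|$, which ranges over half of a plane annulus. We match them by setting
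\begin{equation}\label{map}
u(x)=v(z)\qquad\text{whenever}\qquad z_N+i|z'|=\tfrac12\,\omega^2 .
\end{equation}
In particular $|z'|=|y_1||y_2|$ and $2|z|=|\omega|^2=|x|^2$.

\begin{proof}[Proof of Theorem \ref{T1}]
The map $\omega\mapsto\omega^2/2$ is conformal and bi-Lipschitz from the closed quarter annulus onto the closed half annulus. So \eqref{map} is a bijection between invariant Lipschitz functions on $\overline A$ and on $\overline D$, and it preserves vanishing on the boundary.

After integration over the orbits, $dx$ and $dz$ become plane measures with densities $\beta^2(|y_1||y_2|)^{m-1}$ and $\beta|z'|^{m-1}$, where $\beta=|S^{m-1}|$. These densities agree up to the factor $\beta$. The plane map multiplies areas by $|\omega|^2=1/V$ and divides scalar products of gradients by the same factor. Therefore, if $u,\phi$ correspond to $v,\psi$,
\begin{equation}\label{weak}
\int_A\na u\cdot\na\phi=\beta\int_D\na v\cdot\na\psi,\qquad
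\int_Af(u)\phi=\beta\int_DVf(v)\psi .
\end{equation}
By Remark \ref{avg}, $u$ is a weak solution of \eqref{PA} if and only if $v$ is a weak solution of \eqref{PD}, for either boundary condition. Since $f(u)$ and $Vf(v)$ are Lipschitz, Remark \ref{reg} shows that these solutions are classical and belong to $X$ and $Y$.
\end{proof}

\begin{remark}\label{poles}
Under \eqref{map} the north pole $P=(0,a^2/2)$ of the inner boundary of $D$ corresponds to $\Ga^+$, and $-P$ corresponds to $\Ga^-$. The reflection $z_N\mapsto-z_N$ corresponds to the exchange of $y_1$ and $y_2$.
\end{remark}

\section{Concentration in the reduced problem}

Let $1<p<\frac{N+2}{N-2}=\frac{m+3}{m-1}$ and $q=p+1$. Let $\Om$ be either $D$ or $D^+=D\cap\{z_N>0\}$, and consider
\begin{equation}\label{Pw}
-\Delta w+\la Vw=Vw^p,\quad w>0\ \text{ in }\Om,\qquad w=0\ \text{ on }\pa\Om .
\end{equation}
Functions in $H^1_0(\Om)$ are extended by zero, and $c,C$ denote positive constants independent of $\la$. We write
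\[
\|\phi\|_\la^2=\int(|\na\phi|^2+\la V\phi^2),\qquad
|\phi|_q^q=\int V|\phi|^q,\qquad
\sigma(z)=S\,V(z)^{\gamma-2/q}.
\]
Since $\gamma-\frac2q=-(N-2)(\frac12-\frac1q)<0$, the function $\sigma$ is strictly increasing in $|z|$.

\begin{proposition}\label{exist}
For every $\la>0$, problem \eqref{Pw} has an invariant solution $w_\la$ whose mass $M_\la=\int Vw_\la^q$ has the following properties:
\begin{itemize}
\item[(i)] $\limsup_{\la\to\infty}\la^{-\gamma}M_\la^{1-2/q}\le\sigma(P)$;
\item[(ii)] each of the half-spaces $\{z_N<0\}$ and $\{\pm z_j>0\}$, $1\le j\le m$, carries at most half of $M_\la$.
\end{itemize}
If $\Om=D$ then $w_\la$, and if $\Om=D^+$ then its odd extension in $z_N$, belongs to $Y$ and solves the Dirichlet problem \eqref{PD} with $f(s)=|s|^{p-1}s-\la s$.
\end{proposition}

\begin{proof}
Let $S_\la$ be the infimum of $\|\phi\|_\la^2/|\phi|_q^2$ over the nonzero invariant $\phi\in H^1_0(\Om)$. By Rellich's theorem it is attained, and the minimizer can be taken nonnegative. By Remark \ref{avg}, the multiple $w_\la$ of the minimizer with $M_\la^{1-2/q}=S_\la$ solves the equation weakly in $\Om$. When $\Om=D^+$, the odd extension solves \eqref{PD} weakly, because $\phi(z',z_N)-\phi(z',-z_N)$ lies in $H^1_0(D^+)$ for every $\phi\in H^1_0(D)$. Remark \ref{reg} gives the regularity, and the strong maximum principle gives $w_\la>0$ in $\Om$.

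To prove (i), take a point $\zeta\in D^+$ on the axis and a radial $\phi\in H^1(\R^N)\setminus\{0\}$ with compact support. For large $\la$ the function $\phi\big(\sqrt{\la V(\zeta)}\,(z-\zeta)\big)$ is admissible, and its support shrinks to $\zeta$. Hence
\[
\limsup_{\la\to\infty}\la^{-\gamma}S_\la\le V(\zeta)^{\gamma-2/q}\,\frac{\int(|\na\phi|^2+\phi^2)}{\|\phi\|_{L^q}^2}.
\]
Now take the infimum over $\phi$, using Remark \ref{sob}, and let $\zeta\to P$.

Property (ii) holds for $\{\pm z_j>0\}$ by invariance. For $\{z_N<0\}$ it is trivial if $\Om=D^+$, and if $\Om=D$ it holds after reflecting $w_\la$ in $z_N$ when necessary.
\end{proof}

From now on $w=w_\la$, $H=\max w$, and $\la$ is large.

\begin{lemma}\label{sup}
For all $\xi\in\R^N$ and $\rho>0$,
\begin{equation}\label{mv}
w(\xi)\le\frac1{|B_\rho|}\int_{B_\rho(\xi)}w+a^{-2}H^p\rho^2 .
\end{equation}
Moreover $\la^{1/(p-1)}\le H\le C\la^{1/(p-1)}$ and $M_\la\ge c$.
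\end{lemma}

\begin{proof}
In $\Om$ we have $\Delta w\ge-a^{-2}H^p$. At every other point the continuous function $w\ge0$ vanishes, so it satisfies the sub-mean value inequality there. Hence $w+a^{-2}H^p|z-\xi|^2$ is subharmonic in $\R^N$, which gives \eqref{mv}.

At a local maximum point in $\Om$ the equation gives $w^{p-1}\ge\la$. Next apply \eqref{mv} at a global maximum point, with $\rho^2=a^2H^{1-p}/2$. By H\"older's inequality $H/2\le C\rho^{-N/q}M_\la^{1/q}$, that is, $H^\gamma\le CM_\la^{1/q}$. This bounds $M_\la$ from below. It also bounds $H$ from above, since $M_\la^{1/q}\le C\la^{\gamma/(p-1)}$ by (i).
\end{proof}

\begin{theorem}\label{decay}
For each compact $K\subset\overline D\setminus\{P\}$ there is $c>0$ such that $w_\la\le e^{-c\sqrt\la}$ on $K$ for large $\la$.
\end{theorem}

\begin{proof}
It suffices to prove the bound near a given point $\zeta\in\overline D\setminus\{P\}$.

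\smallskip\noindent\emph{Step 1: coercivity.}
If $|\zeta|>|P|$, put $t=1$. If $|\zeta|=|P|$, then $\zeta$ lies in one of the open half-spaces in (ii), and we put $t=\frac12$. In both cases small balls centered at $\zeta$ carry mass at most $tM_\la$, and
\[
t^{1-2/q}\sigma(P)<\sigma(\zeta).
\]
Fix such a ball $B=B_{3r}(\zeta)$, so small that
\[
\sigma_B:=S\,\big(\inf_{B\cap D}V\big)^\gamma\big(\sup_{B\cap D}V\big)^{-2/q}>t^{1-2/q}\sigma(P).
\]
We apply in turn H\"older's inequality, (i) and \eqref{S}. There is $\delta>0$ such that, for large $\la$ and all $\phi\in H^1_0(D)$ vanishing outside $B$,
\begin{equation}\label{coer}
\int Vw^{p-1}\phi^2\le(tM_\la)^{1-2/q}|\phi|_q^2\le(1-\delta)\,\sigma_B\la^\gamma|\phi|_q^2\le(1-\delta)\|\phi\|_\la^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: decay.}
For Lipschitz $\chi$, testing \eqref{Pw} with $\chi^2w$ and using \eqref{id} gives
\begin{equation}\label{test}
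\|\chi w\|_\la^2=\int Vw^{p-1}(\chi w)^2+\int w^2|\na\chi|^2 .
\end{equation}
Choose
\[
\chi(z)=\sinh\big(\tau\,(3r-|z-\zeta|)^+\big),\qquad 2\tau^2=\delta\la b^{-2}.
\]
This function vanishes outside $B$, and $|\na\chi|^2\le\tau^2(1+\chi^2)$. By \eqref{coer} and \eqref{test},
\[
2\tau^2\int\chi^2w^2\le\delta\|\chi w\|_\la^2\le\int w^2|\na\chi|^2\le\tau^2\int(1+\chi^2)w^2 .
\]
Thus $\int\chi^2w^2\le\int w^2\le|D|H^2$. On $B_{2r}(\zeta)$ we have $\chi\ge\sinh(\tau r)$, so Lemma \ref{sup} gives $\|w\|_{L^2(B_{2r}(\zeta))}\le e^{-c\sqrt\la}$. For $\xi\in B_r(\zeta)$ and $\rho\le r$, inequality \eqref{mv} now yields
\[
w(\xi)\le C\rho^{-N/2}e^{-c\sqrt\la}+C\la^{p/(p-1)}\rho^2 .
\]
The choice $\rho=e^{-c\sqrt\la/N}$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} lifts the two solutions in Proposition \ref{exist} to solutions of \eqref{Pl} in $X$. The first lift, $u_\la$, is positive. The second, $\tilde u_\la$, is odd under the exchange of $y_1$ and $y_2$, and $\tilde u_\la^+$ is the lift of $w_\la$ for $\Om=D^+$. So the claim for $\tilde u_\la^-$ follows from the one for $\tilde u_\la^+$.

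Let $g_\la$ be $u_\la$ or $\tilde u_\la^+$, and let $\Ga=\Ga^+$. Property (a) is in Lemma \ref{sup}. Property (b) follows from Theorem \ref{decay} and Remark \ref{poles}. As in \eqref{weak}, $\int_Ag_\la^q=\beta M_\la\ge c$. Hence, by (b), every weak limit of the measures in (c) is a probability measure on $\Ga^+$. It is invariant under $O(m)\times O(m)$, so it is the uniform one.

By (b) and \eqref{Pl}, each solution and its Laplacian tend to zero uniformly on compact subsets of $\overline A$ away from the relevant spheres. The local $W^{2,s}$ estimates with $s>2m$ \cite[Theorems 9.11 and 9.13]{GT} give the convergence in $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Q$ be the quadratic form of $-\Delta+\la-p|u|^{p-1}$. For Lipschitz $h$, testing \eqref{Pl} with $h^2u$ and using \eqref{id} gives
\begin{equation}\label{Q}
Q(hu)=\int_Au^2|\na h|^2-(p-1)\int_A|u|^{p+1}h^2 .
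\end{equation}
Let $E_k$ be the span of the spherical harmonics of degrees $1,\dots,k$ on $S^{m-1}$, and let $\nu_k=k(k+m-2)$. Take $\psi\in E_k$ such that $\psi^2$ has mean $1$. Then $\psi$ has mean $0$, and $|\na\psi|^2$ has mean at most $\nu_k$. Define the Lipschitz function
\[
h(x)=|y_1|\,\psi(y_1/|y_1|)+|y_2|\,\psi(y_2/|y_2|).
\]
On each orbit with $y_1,y_2\neq0$, the mean of $h^2$ is $|x|^2\ge a^2$ and the mean of $|\na h|^2$ is at most $2(1+\nu_k)$. The solution $u$ is constant on orbits, and $\int_A|u|^{p+1}\ge\la\int_Au^2$ by \eqref{Pl}. So \eqref{Q} gives
\[
Q(hu)\le\big[\,2(1+\nu_k)-(p-1)a^2\la\,\big]\int_Au^2 .
\]
If the bracket is negative, the linear map $\psi\mapsto hu$ sends $E_k$ injectively onto a subspace of $H^1_0(A)$ on which $Q$ is negative definite. Then $\ind(u)\ge\dim E_k\ge k^{m-1}/(m-1)!$. For large $\la$ we can take $k\ge c\sqrt\la$, and the theorem follows.
\end{proof}

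The three theorems are now proved. Section 4 of \cite{PS} also describes the peak of the reduced solutions. This description is not part of Theorem \ref{T2}, but we check that our solutions share it. The argument is the classical rescaling of Ni and Takagi \cite{NT}, shortened by the estimates above.

\begin{proposition}\label{peak}
For large $\la$, $w_\la$ has exactly one local maximum point $P_\la$ in $\Om$. It lies on the axis, $P_\la\to P$, and $\sqrt\la\,\operatorname{dist}(P_\la,\pa D)\to\infty$.
\end{proposition}

\begin{proof}
Take any sequence $\la\to\infty$ and any local maximum points $P_\la\in\Om$. We pass to subsequences freely. Since $w_\la(P_\la)^{p-1}\ge\la$, Theorem \ref{decay} gives $P_\la\to P$. Put
\[
U_\la(y)=\la^{-1/(p-1)}w_\la(P_\la+ay/\sqrt\la),\qquad V_\la(y)=a^2V(P_\la+ay/\sqrt\la).
\]
Then $V_\la\to1$ locally uniformly, and $-\Delta U_\la=V_\la(U_\la^p-U_\la)$ where $U_\la>0$. Property (i) becomes $\limsup\int V_\la U_\la^q\le S^{q/(q-2)}$. Thus $U_\la$ is bounded in $H^1(\R^N)$, and also in $L^\infty$ by Lemma \ref{sup}. Let $U$ be its weak limit. By \eqref{mv}, $1\le|B_\rho|^{-1}\int_{B_\rho}U+C\rho^2$ for all $\rho>0$, so $U\ne0$.

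Pass to the limit in the rescaled form of \eqref{test} with $\chi\in C_c^\infty(\R^N)$, and then let $\chi\to1$. Together with \eqref{S} and Fatou's lemma this gives
\[
S\|U\|_{L^q}^2\le\|U\|_{H^1}^2\le\|U\|_{L^q}^q\le S^{q/(q-2)} .
\]
Since $U\neq0$, all these are equalities. So $U$ carries the whole limiting mass and is an extremal for $S$. Hence it is a positive solution of $-\Delta U+U=U^p$ in $\R^N$ which vanishes at infinity. If $\sqrt\la\operatorname{dist}(P_\la,\pa D)$ stayed bounded, $U$ would vanish on a ball. So this quantity tends to infinity, and $U_\la\to U$ in $C^2_{loc}$ by interior estimates.

By \cite{GNN}, such a solution $U$ is radial about some point, with $U'<0$ away from it. That point is the origin, because $\na U(0)=0$. Also $D^2U(0)=N^{-1}\Delta U(0)\,I$ is nonsingular, since otherwise $U(0)=1$ and the radial equation would force $U\equiv1$. Hence, in any fixed ball, the origin is the only critical point of $U_\la$ for large $\la$. A second local maximum point $P_\la'$ would therefore satisfy $\sqrt\la\,|P_\la'-P_\la|\to\infty$. The same argument centered at $P'_\la$ would then produce a second copy of the whole mass, which is impossible. Being unique, $P_\la$ is fixed by $O(m)$, so it lies on the axis.
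\end{proof}

By \eqref{map}, the positive local maxima of $u_\la$, and likewise those of $\tilde u_\la$, therefore form a single sphere $\{|y_1|=r_\la,\ y_2=0\}$, with $r_\la\to a$ and $\sqrt\la\,(r_\la-a)\to\infty$. The negative local minima of $\tilde u_\la$ form the sphere obtained by exchanging $y_1$ and $y_2$.

\end{document}
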